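\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\title[Minimal models of a foliated threefold]{On the finiteness of minimal models of a foliated threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A corank one F-dlt foliation of general type on a threefold has only finitely many minimal models which do not alter log canonical centres. For the adjoint divisors $tK_\F+(1-t)K_X$ with $t<1$, we prove finiteness of minimal models of general type in every dimension and rank.
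\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper proves a finiteness theorem for the minimal models of a corank one foliation of general type on a complex projective threefold.

A variety of general type has finitely many minimal models. This is due to Kawamata and Matsuki \cite{KM87} in dimension three, and to Birkar, Cascini, Hacon and M\textsuperscript{c}Kernan \cite{BCHM10} in general; the number of models is bounded in \cite{CL14,MST20}. For corank one foliations on threefolds, the Minimal Model Program was established in \cite{Spi20,CS21,SS22}. Its outputs are connected by flops \cite{JV23,CM24}; see also \cite{CMS26}. Chaudhuri and Mascharak \cite{CM24} proved finiteness of minimal models when the boundary contains an ample divisor. As far as we know, the case of a big canonical divisor $K_\F$ has remained open.

For klt pairs, one passes from the big case to the ample case by Kodaira's lemma. This fails for foliations: if $K_\F\sim_\Q H+G$ with $H$ ample and $G\ge0$, then $(\F,\varepsilon G)$ is not log canonical for any $\varepsilon>0$ once $G$ contains an invariant divisor or a singular curve of $\F$. Moreover, a nef and big $K_\F$ need not be semiample \cite{McQ08}. Foliations behave like dlt pairs in many respects, and for dlt pairs finiteness is false: Gongyo found a plt threefold pair with nef and big log canonical divisor which has infinitely many flops, along curves containing no log canonical centre, see \cite{Fuj15}.

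We call a minimal model $f\colon X\dashrightarrow Y$ of $K_\F$ \emph{strict} if $f^{-1}$ is an isomorphism at the generic point of each log canonical centre of the induced foliation on $Y$. The analogous condition for log canonical pairs appears in \cite{Has20}. If $\F$ is F-dlt, then every output of the $K_\F$-MMP is strict, and so is every minimal model obtained from one by flopping curves which contain no log canonical centre. We always count models together with their maps from $X$.

\begin{theorem}\label{t_main}
Let $X$ be a $\Q$-factorial klt projective threefold, and let $\F$ be a corank one F-dlt foliation on $X$ such that $K_\F$ is big.

Then $K_\F$ has only finitely many strict minimal models.
\end{theorem}

The theorem applies to foliations with simple singularities on smooth threefolds, and every corank one foliation on a threefold has such a birational model \cite{Can04}. No assumption is made on the algebraicity of leaves or of separatrices. Our second result concerns the adjoint divisors studied, for instance, in \cite{CHL+25}.

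\begin{theorem}\label{t_adjoint}
Let $X$ be a $\Q$-factorial klt projective variety of any dimension, let $\F$ be a log canonical foliation of any rank on $X$, and let $0\le t<1$ be a rational number.

If $tK_\F+(1-t)K_X$ is big, then it has only finitely many minimal models.
\end{theorem}

Both theorems rest on a general criterion, Theorem \ref{t_criterion}: the nef models of a big divisor whose log discrepancies satisfy a uniform lower bound are finite in number. To prove it we confine the relevant walls to finitely many integral hyperplanes, a device used by Cascini and Lazi\'c \cite{CL14} for terminal threefold pairs. We control Cartier indices through local volumes, following Han, Qi and Zhuang \cite{HQZ25}.

For Theorem \ref{t_adjoint} the required bound is easy. For Theorem \ref{t_main} it is Theorem \ref{t_estimate}, which takes most of the paper. A $K_\F$-flop may be a $K_X$-antiflip, so the singularities of the threefold could become worse and worse. We prevent this by building a klt boundary out of separatrices. The ratios of its weights are dictated by Camacho--Sad indices, and the main point is that these ratios cannot accumulate along a chain of separatrices.

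The proof uses strictness, and we do not answer the following.

\begin{question}
Does Theorem \ref{t_main} remain true if one also counts the F-dlt minimal models which are not strict, such as those obtained by flopping a singular curve of the foliation?
\end{question}

\section{Preliminary results}

All varieties are complex, and our terminology for pairs is that of \cite{KM98,Kol13}. On normal surfaces we use Mumford's intersection product.

\subsection{Valuations, foliations and models}

All valuations are divisorial. We write $A_X$ and $A_{X,\Delta}$ for log discrepancies. If $X\dashrightarrow Y$ is a birational contraction, then $D_Y$ and $\F_Y$ are the transforms of a divisor $D$ and of a foliation $\F$. A \emph{small modification} is a birational map which is an isomorphism in codimension one. A \emph{minimal model} of a $\Q$-divisor $D$ is a $D$-negative birational contraction, in the sense of \cite[\S3.6]{BCHM10}, to a $\Q$-factorial klt projective variety $Y$ such that $D_Y$ is nef. By the Negativity lemma, two minimal models of $D$ are small modifications of each other. Further, if a divisor is nef on both sides of a small modification, then its two pullbacks to a common resolution agree.

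Let $\F$ be a foliation of corank $q$ on $X$, with $K_X$ and $K_\F$ both $\Q$-Cartier, and set $N_\F=K_\F-K_X$. For a prime divisor $E$ over $X$, let $A_\F(E)$ be the discrepancy $a(E,\F)$ if $E$ is invariant, and $a(E,\F)+1$ otherwise. Then $\F$ is \emph{log canonical} if $A_\F\ge0$. In this paper, an \emph{lc centre} of $\F$ is a subvariety of codimension at least two which is the centre of some $E$ with $A_\F(E)=0$.

Under a quasi-\'etale cover, both $A_X$ and $A_\F$ are multiplied by the ramification index. If $N_\F$ is Cartier, then $\F$ is locally defined by a reflexive $q$-form $\omega$ generating $\OO_X(-N_\F)$, and the definitions give
\begin{equation}\label{e_ord}
A_\F(E)=A_X(E)-\ord^{\log}_E\omega ,
\end{equation}
where $\ord_E^{\log}$ is the order of vanishing as a section of $\Omega^q(\log E)$.

Suppose that $\dim X=3$ and $q=1$. By \cite{Can04}, every birational model of $X$ is dominated by a log resolution on which the foliation has simple singularities adapted to the exceptional divisor; we call it a \emph{foliated resolution}. The lc centres can be read off from a single foliated resolution, so they can be detected locally in the analytic topology.

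\begin{lemma}\label{l_basic}
Let $X$ be klt, and let $\F$ be a foliation with $K_\F$ $\Q$-Cartier.
\begin{enumerate}
\item[(i)] We have $A_\F\le A_X$.
\item[(ii)] Assume that $\dim X=3$ and that $\F$ is log canonical of corank one. Let $C$ be a curve which is not an lc centre. Then near a general point of $C$ there is a quasi-\'etale Galois cover $V\to X$ such that $V$ is smooth and $\F_V$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), after a local cyclic cover we may assume that $N_\F$ is Cartier. Then $\omega$ extends to a holomorphic form on any resolution \cite{GKKP11}, and we apply \eqref{e_ord}.

For (ii), a smooth cover $V$ exists since klt singularities are quotient singularities in codimension two. Suppose that $\omega=a\,dx+b\,dy+c\,dz$ vanishes along the preimage $\{x=y=0\}$ of $C$. Then $c\in(x,y)^2$: otherwise $d\omega\ne0$ at a general point of this curve and $\partial_z\notin\ker d\omega$, contrary to Kupka's theorem. So the blow-up $E$ of the curve has $\ord^{\log}_E\omega\ge2=A_V(E)$, and $C$ is an lc centre, a contradiction.
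\end{proof}

In case (ii) we call $C$ \emph{tangent} if its preimage lies in a leaf of $\F_V$. We may choose a submersive first integral $w$ on $V$ which is an eigenfunction of the Galois group. A power of $w$ is then a local first integral on $X$.

\subsection{F-dlt foliations}\label{ss_fdlt}

For the rest of this section, $\F$ is a corank one F-dlt foliation \cite[\S3]{CS21} on a $\Q$-factorial klt projective threefold $X$. We need the following results from \cite[\S3, \S11]{CS21} and \cite[\S2]{SS22}.

\begin{theorem}\label{t_CS}
In this setting:
\begin{enumerate}
\item[(i)] $\F$ is log canonical, and every divisor over $X$ whose centre is a point is invariant;
\item[(ii)] $\F$ has finitely many lc centres, and at the generic point of each of them $X$ is smooth and $\F$ has simple singularities;
\item[(iii)] if $K_\F$ is pseudoeffective, then the $K_\F$-MMP terminates with a minimal model on which the foliation is F-dlt.
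\end{enumerate}
\end{theorem}

Each step of the MMP strictly increases $A_\F(E)$ if it is not an isomorphism at the generic point of the centre of $E$. Hence the model in (iii) is strict.

We call lc centres of dimension one \emph{singular curves}, and those of dimension zero \emph{corners}. We recall their local structure from \cite{CC92,Can04,Bru15}.

At a general point of a singular curve, $\F$ is the product of a disc and a reduced plane singularity. There are two formal invariant surfaces through it, the \emph{branches}, and they are smooth and transverse. If a branch is $\{y=0\}$ and $\omega=a(x,y)\,dy-y\,b(x,y)\,dx$, we set
$$z=\ord_0a(x,0)\ge1\qquad\text{and}\qquad c=\Res_0\frac{b(x,0)}{a(x,0)}\,dx .$$
The number $c$ is the Camacho--Sad index. Both numbers are locally constant along the curve, so only finitely many values occur on $X$. The curve is of one of two kinds. If it is \emph{nondegenerate}, then both branches have $z=1$, and their indices are inverse to each other and do not lie in $\Q_{>0}$. If it is a \emph{saddle-node}, then the \emph{strong} branch has $(z,c)=(1,0)$ and the \emph{weak} branch has $z\ge2$. Only weak branches can fail to converge. A nondegenerate curve with rational indices is \emph{resonant}.

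At a corner there are formal coordinates in which $\omega=x_1x_2x_3\sum a_i\,dx_i/x_i$, where the $a_i$ are power series. The invariant surfaces are the coordinate planes and the singular curves are the axes. The normal forms of simple singularities show the following.
\begin{enumerate}
\item[(C1)] The plane $\{x_i=0\}$ has $z=1$ along both of its axes if and only if $a_i(0)\ne0$. In that case its index along $\{x_i=x_j=0\}$ is $-a_j(0)/a_i(0)$.
\item[(C2)] The axis $\{x_i=x_j=0\}$ is a saddle-node with strong branch $\{x_i=0\}$ if and only if $a_i(0)\neq0=a_j(0)$.
\end{enumerate}

We will need analytic divisors to be $\Q$-Cartier. Outside a finite set, $X$ has quotient singularities. Over the remaining points we take small analytic $\Q$-factorialisations \cite{Kaw88,Fuj22}, repeating if necessary. The process stops because the number of exceptional curves over a point is at most the rank of its local class group. We obtain a small morphism
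$$\mu\colon\tX\longrightarrow X$$
from a compact Moishezon space, all of whose analytic local rings are $\Q$-factorial. Their completions are $\Q$-factorial too. Indeed, the singularities are rational, so if $F$ is a fibre of a resolution, then line bundles on the analytic germ and on the formal completion along $F$ are both classified by $H^2(F,\Z)$.

We keep the notation $\F$ on $\tX$. The lc centres on $\tX$ are the strict transforms of those on $X$, and the $\mu$-exceptional curves are tangent by Theorem \ref{t_CS}(i).

\subsection{Invariant surfaces}

The next statement is the extension theorem of Cano and Cerveau \cite[Part IV]{CC92}, see also \cite{Spi20,CS21}. The surfaces are constructed on a foliated resolution, on which the preimage of $Z$ or of $x$ is an invariant divisor, and are then pushed forward. Thus it does not matter that $\tX$ may not be projective.

\begin{lemma}\label{l_extension}
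Let $Z\subseteq\tX$ be a compact curve, each component of which is tangent or is a singular curve. Then every germ of an invariant surface at a point of $Z$ is contained in a closed invariant surface in a neighbourhood of $Z$.

For every $x\in\tX$, there is a reduced invariant divisor on $\Spec\widehat\OO_{\tX,x}$ which contains both branches along each singular curve through $x$.
\end{lemma}

The following comparison is from \cite[\S3]{CS21}; we include the argument.

\begin{lemma}\label{l_lc}
Let $T$ be a reduced invariant divisor on an open subset of $\tX$, or on $\Spec\widehat\OO_{\tX,x}$. Then $A_{\tX,T}\ge A_\F\ge0$.
\end{lemma}

\begin{proof}
Let $\pi\colon W\to\tX$ be a foliated resolution, and let $I$ be the reduced sum of $\pi^{-1}_*T$ and of the invariant exceptional divisors. Then $N_{\F_W}-I$ is $\pi$-numerically equivalent to the exceptional divisor
$$F=\sum\big(A_\F(E)-A_{\tX,T}(E)\big)E .$$
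If some coefficient of $F$ is positive, then some component $E$ with positive coefficient is covered by $\pi$-contracted curves on which $F$ is negative, see \cite[Lemma 3.6.2]{BCHM10}. If $E$ is not invariant, then its centre is a curve transverse to $\F$. It is not contained in $T$, and the coefficient is nonpositive by Lemma \ref{l_basic}(i). If $E$ is invariant, view the defining form of $\F_W$ as a section of $\Omega^1_W(\log I)\otimes\OO_W(N_{\F_W}-I)$. Its residue along $E$ is a nonzero section of $(N_{\F_W}-I)|_E$. In both cases we get a contradiction.
\end{proof}

Let $T$ be a reduced invariant divisor on an open subset of $\tX$, and let $\nu\colon S\to T$ be a connected component of its normalisation. An irreducible curve $\Gamma\subseteq S$ is \emph{special} if $\nu(\Gamma)$ lies in a singular curve. It determines a branch along that curve, whose invariants we denote by $z_\Gamma$ and $c_\Gamma$. We call $\Gamma$ nondegenerate, resonant, strong or weak accordingly. We set $\delta_\Gamma=1$ if the other branch also belongs to $T$, and $\delta_\Gamma=0$ otherwise. Sums over $\Gamma$ run over special curves.

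\begin{lemma}\label{l_crossing}
If two distinct germs of special curves pass through $s\in S$, then $\nu(s)$ is a corner.
\end{lemma}

\begin{proof}
Let $x=\nu(s)$, and work on $\Spec\widehat\OO_{\tX,x}$. By Lemma \ref{l_extension} we may enlarge $T$ so that $\delta_\Gamma=1$ for both germs. They then have coefficient one in the different defined by $\nu^*(K_{\tX}+T)=K_S+\Diff$, so $s$ is a non-klt centre of $(S,\Diff)$. On a foliated resolution, the crepant pullback of $(\tX,T)$ has normal crossings and coefficients at most one by Lemma \ref{l_lc}. Restricting to the strict transform of $S$, we see that a stratum of the part with coefficient one maps to $x$. Hence some valuation with centre $x$ has $A_{\tX,T}=0$, and therefore $A_\F=0$.
\end{proof}

Part (iii) of the next lemma is the index theorem of \cite{CS82}.

\begin{lemma}\label{l_index}
With the notation above, the following hold.
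\begin{enumerate}
\item[(i)] $\nu^*(N_\F-T)\sim_\Q\sum(z_\Gamma-\delta_\Gamma)\Gamma$.
\item[(ii)] $\nu^*K_\F\sim_\Q K_S+\Theta$, where $\Theta=\sum z_\Gamma\Gamma+\Theta_0$, the coefficients of $\Theta_0$ lie in $(0,1)$, and its components are the non-special curves mapping into the singular locus of $\tX$.
\item[(iii)] For every compact curve $C\subseteq S$,
$$\nu^*N_\F\cdot C=\sum(z_\Gamma+c_\Gamma)\,\Gamma\cdot C .$$
This is an integer if $C$ lies in the smooth locus of $S$ and misses $\Theta_0$.
\item[(iv)] Let $r$ be sufficiently divisible. Outside the special curves and a discrete set, $\nu^*\OO(rN_\F)$ has a flat connection, with local flat sections $(dw)^{-r}$ for the first integrals $w$ above. Let $C$ be an irreducible non-special germ of a curve at a point $s$ which lies on a single special germ $\Gamma$. Then the monodromy on $C$ around $s$ is
$$\exp\big(2\pi i\,r(z_\Gamma+c_\Gamma)(\Gamma\cdot C)_s\big).$$
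\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the residue along $S$ of $\omega/h$, where $h$ is a local equation of $T$. It vanishes to order $z_\Gamma-\delta_\Gamma$ along a special curve $\Gamma$. At a general point of any other curve it is a unit on the smooth cover of Lemma \ref{l_basic}(ii), on which $T$ is a single leaf.

The different of $K_{\tX}+T$ on $S$ has coefficient $\delta_\Gamma$ along a special curve, and coefficient $1-1/e$ along any other curve, where $e$ is the degree of the smooth cover. Adding (i) gives (ii).

Two submersive first integrals vanishing on a leaf have differentials which agree on the leaf up to a constant. This defines the connection in (iv). Near a special curve, the differential along $\{y=0\}$ of a multivalued first integral is $\omega/(ag)$, where $g'/g=b(x,0)/a(x,0)$. So the logarithmic derivative of a flat section of $\nu^*\OO(rN_\F)$ has residue $r(z_\Gamma+c_\Gamma)$ along $\Gamma$. On a resolution of $S$, the residue theorem says that the first Chern class is represented by the divisor of residues. This class is trivial on the exceptional curves. Hence the divisor of residues is the numerical pullback of $r\sum(z_\Gamma+c_\Gamma)\Gamma$, which proves the formulas in (iii) and (iv). Finally, $\nu^*\OO(N_\F)$ is a line bundle outside $\Supp\Theta_0$ and a discrete set, and its reflexive hull is invertible at the smooth points of $S$. This gives the integrality.
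\end{proof}

\begin{lemma}\label{l_connected}
Let $Z_S\subseteq S$ be a connected compact curve with negative definite intersection matrix. Assume that its components are $K_\F$-trivial and that $\nu(Z_S)$ contains no lc centre. Then at most one special curve meets $Z_S$.
\end{lemma}

\begin{proof}
The curve $Z_S$ is contractible and $K_S+\Theta$ is trivial on it. By the Koll\'ar--Shokurov connectedness lemma, the non-klt locus of $(S,\Theta)$ meets $Z_S$ in a connected set. No component of $Z_S$ is special, so this set has at most one point. Now apply Lemma \ref{l_crossing}.
\end{proof}

\section{Nef models of big divisors}

The result of this section does not involve foliations.

\begin{theorem}\label{t_criterion}
Let $X$ be a $\Q$-factorial klt projective variety, let $L$ be a nef and big $\Q$-divisor on $X$, and let $\varepsilon>0$.

Then there are only finitely many small modifications $X\dashrightarrow Y$ such that $Y$ is $\Q$-factorial and projective, $L_Y$ is nef, and $A_Y\ge\varepsilon A_X$.
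\end{theorem}

\begin{proof}
Let $n=\dim X$. We may assume that $L$ is integral. Let $\mathcal M$ be the set of birational contractions $X\dashrightarrow Y$ to $\Q$-factorial projective varieties such that $A_Y\ge\varepsilon A_X$, and such that $L$ and $L_Y$ have the same pullback to a common resolution. It contains the modifications in the statement. It is stable under flips and divisorial contractions of $K_Y$-negative, $L_Y$-trivial extremal rays.

\medskip
\emph{Step 1: Cartier indices.} The log canonical thresholds of the divisors $0\le G\sim_\Q L$ on $X$ are bounded away from zero. Hence there is $\gamma>0$ such that
\begin{equation}\label{e_alpha}
A_Y(v)\ge\gamma\,v(G)
\end{equation}
for all $Y\in\mathcal M$, all $0\le G\sim_\Q L_Y$ and all valuations $v$. Let $v$ be centred at a closed point $y\in Y$. For divisible $k$, a nonzero section of $kL_Y$ vanishes along $v$ to order at most $kA_Y(v)/\gamma$. Counting dimensions gives $A_Y(v)^n\vol(v)\ge\gamma^nL^n$. The normalised volume of $y\in Y$ is the infimum of the left-hand side \cite{LX20}, and the Cartier index of a $\Q$-Cartier Weil divisor at $y$ is at most $n^n$ divided by the normalised volume \cite[Corollary 1.4]{XZ21}. So there is a positive integer $r$ such that $rD$ is Cartier for every Weil divisor $D$ on every $Y\in\mathcal M$.

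\medskip
\emph{Step 2: finitely many walls.} A curve $C$ on $Y\in\mathcal M$ defines a linear form $\ell_C\colon D\mapsto D_Y\cdot C$ on $N^1(X)_\R$, which determines its class on $Y$. Let $\mathcal L$ be the set of the forms $\ell_C$, where $Y\in\mathcal M$ and $C$ is a curve of minimal degree in a $K_Y$-negative, $L_Y$-trivial extremal ray. We claim that $\mathcal L$ is finite.

As $L$ is big, we can write $L\sim_\Q\sum b_iB_i$, where $b_i>0$ and the prime divisors $B_i$ span $N^1(X)_\R$. Set $\eta=\frac12\gamma\min b_i$. By \eqref{e_alpha} the pairs $(Y,\eta B_{i,Y})$ are klt. The bound on the length of extremal rays \cite{Kaw91} and the minimality of $C$ give
$$\eta B_{i,Y}\cdot C>(K_Y+\eta B_{i,Y})\cdot C\ge-2n .$$
Since $\sum b_iB_{i,Y}\cdot C=0$, the numbers $B_{i,Y}\cdot C$ are also bounded from above. They lie in $\frac1r\Z$, and the claim follows.

\medskip
\emph{Step 3: a short MMP.} Fix $m>2nr$ such that $D=K_X+mL$ is big. For $Y\in\mathcal M$, every $D_Y$-negative extremal ray is $K_Y$-negative, and it is $L_Y$-trivial by Step 1 and the length bound. Also, $mL_Y$ is $\Q$-linearly equivalent to a big klt boundary. In particular, $D$ has only finitely many minimal models \cite{BCHM10}.

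Let $Y$ be as in the statement. Choose $H\in N^1(X)_\R$ such that $H_Y$ and $D_Y+H_Y$ are ample. We take $H$ general, so that $\ell(H)/\ell(D)\ne\ell'(H)/\ell'(D)$ whenever $\ell,\ell'\in\mathcal L$ are not proportional. By \cite{BCHM10}, the $D_Y$-MMP with scaling of $H_Y$ terminates:
$$Y=Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_s .$$
All $Y_j$ lie in $\mathcal M$. Since $X\dashrightarrow Y$ is small, the Negativity lemma shows that $X\dashrightarrow Y_s$ is a minimal model of $D$.

Let $\ell_j\in\mathcal L$ be the form of the ray contracted on $Y_j$. The scaling numbers $t_0\ge t_1\ge\dots>0$ satisfy $\ell_j(D+t_jH)=0$. If $t_j=t_{j+1}$, then $\ell_{j+1}$ is a positive multiple of $\ell_j$. This is impossible after a flip, because a flipped curve on $Y_{j+1}$ defines a negative multiple of $\ell_j$. It is impossible after the contraction of a divisor $E$, because $\ell_j(E)<0=\ell_{j+1}(E)$. Thus the $\ell_j$ are distinct, and $s\le\#\mathcal L$.

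\medskip
\emph{Step 4: going back.} If $Y_j\dashrightarrow Y_{j+1}$ is a flip, then $Y_{j+1}$ and $\ell_j$ determine the flipped contraction, and hence $Y_j$. If it is a divisorial contraction, then $Y_j$ is determined by $Y_{j+1}$ and by the exceptional divisor, which is one of the finitely many divisors contracted by $X\dashrightarrow Y_{j+1}$. There are finitely many choices for $Y_s$, and $s$ is bounded. So there are finitely many choices for $Y$.
\end{proof}

\section{Minimal models of foliated threefolds}

Until the end of the proof of Theorem \ref{t_estimate}, we keep the notation of \S\ref{ss_fdlt} and assume that $K_\F$ is nef and big. We first attach a weight to each branch along a resonant curve.

\begin{definition}\label{d_weights}
Let $\Sigma$ be a resonant curve. Write the indices of its first and second branch as $-\lambda_2/\lambda_1$ and $-\lambda_1/\lambda_2$, with $\lambda_1,\lambda_2$ coprime positive integers. If $K_\F\cdot\Sigma>0$, set $\Lambda_\Sigma=\Z$. Suppose that $K_\F\cdot\Sigma=0$. Each time $\Sigma$ passes through a corner as an axis $\{x_1=x_2=0\}$ with $a_1(0),a_2(0)\neq0$, rescale $\omega$ so that $a_1(0)=\lambda_1$ and $a_2(0)=\lambda_2$. Let $\Lambda_\Sigma\subseteq\C$ be the group generated by $1$ and by the resulting numbers $a_3(0)$.

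In both cases $\Lambda_\Sigma\cap\Q=\frac1d\Z$ for a positive integer $d$. The \emph{weight} of the $i$-th branch is $d\lambda_i$.
\end{definition}

If monodromy exchanges the branches, then $\lambda_1=\lambda_2=1$, so the weights are well defined. They form a finite set of positive integers. If $m,m'$ are the weights of the two branches and $c$ is the index of the first, then
\begin{equation}\label{e_balance}
mc+m'=0 .
\end{equation}
For a resonant curve $\Gamma$ on a normalised invariant surface, let $m(\Gamma)$ be the weight of its branch, which we take to be the first one. Setting $\Lambda_\Gamma=\lambda_1^{-1}\Lambda_\Sigma$, we have
\begin{equation}\label{e_lattice}
\Lambda_\Gamma\cap\Q=\tfrac1{m(\Gamma)}\Z .
\end{equation}

Let $\nu\colon D\to\tX$ be the normalisation of a compact irreducible invariant surface, and let $\Gamma\subseteq D$ be resonant. If $\nu^*K_\F\cdot\Gamma>0$, then $\Lambda_\Gamma=\Z+\Z c_\Gamma$. Otherwise, by (C1) and (C2), the group $\Lambda_\Gamma$ is generated by $1$, by $c_\Gamma$, and by the indices of the special curves with $z=1$ which cross $\Gamma$ on $D$. The next two lemmas concern such a surface $D$.

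\begin{lemma}\label{l_ruling}
Let $M$ be a nef $\Q$-divisor on $D$ with $M^2=\nu^*K_\F\cdot M=0$. If $\Gamma\ne\Gamma'$ are special curves with $M\cdot\Gamma>0$ and $M\cdot\Gamma'>0$, then $c_\Gamma+c_{\Gamma'}\in\Z$.
\end{lemma}

\begin{proof}
We have $K_D\cdot M=-\Theta\cdot M<0$. By Riemann--Roch, the pullback of $M$ to a resolution of $D$ has Iitaka dimension one, so it is semiample and defines a fibration by rational curves. The exceptional curves are vertical, so a general fibre $f$ lies in the smooth locus of $D$. From $\Theta\cdot f=-K_D\cdot f=2$ we see that $f$ meets each of $\Gamma$ and $\Gamma'$ once, and meets no other component of $\Theta$. Now apply Lemma \ref{l_index}(iii) to $f$.
\end{proof}

\begin{lemma}\label{l_weak}
Let $Q=\sum(z_\Gamma-1)\Gamma$ on $D$. Then $Q\cdot\sigma=0$ for every weak curve $\sigma\subseteq D$.
\end{lemma}

\begin{proof}
By Lemma \ref{l_extension}, the strong branch along $\Sigma=\nu(\sigma)$ extends to a neighbourhood of $\Sigma$. Let $(S',\Theta')$ be its normalisation, with the divisor from Lemma \ref{l_index}(ii), and let $\sigma'\subseteq S'$ be the strong curve over $\Sigma$. Both $\sigma$ and $\sigma'$ map birationally to $\Sigma$. We claim that
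$$\Diff_\sigma(\Theta-Q-\sigma)=\Diff_{\sigma'}(\Theta'-\sigma')$$
on the normalisation of $\Sigma$. Over a corner, both sides have coefficient one; for the right-hand side this follows from (C1) and (C2). Over any other point, let $T$ be the union of the images of the two surface germs. By Lemma \ref{l_crossing} no other special curve passes through the points concerned, so $K_D+\Theta-Q$ and $K_{S'}+\Theta'$ are locally the pullbacks of $K_{\tX}+T$. Since $T$ has normal crossings at a general point of $\Sigma$, the two iterated residues along $\Sigma$ agree up to sign, and the claim follows.

By adjunction, $(K_D+\Theta-Q)\cdot\sigma=K_\F\cdot\Sigma=(K_D+\Theta)\cdot\sigma$.
\end{proof}

We can now show that the weights are consistent.

\begin{lemma}\label{l_weights}
Let $\nu\colon S\to\tX$ be the normalisation of an irreducible invariant surface in an open subset of $\tX$. Let $Z_S\subseteq S$ be a connected compact curve whose components are $K_\F$-trivial, and assume that $\nu(Z_S)$ contains no lc centre.

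Then all resonant curves which meet $Z_S$ have the same weight.
\end{lemma}

\begin{proof}
By Lemma \ref{l_connected} we may assume that $Z_S$ is not negative definite. In particular, it is not contracted by $S\to X$. Write $K_\F\sim_\Q H+G$ on $X$, with $H$ ample and $G\ge0$. Suppose that the image of $S$ is not contained in $\Supp G$. Then the pullback of $G$ to $S$ is effective, it is nonpositive on each component of $Z_S$, and it is negative on some component. The same holds for its part supported on $Z_S$. Since $Z_S$ is connected, it is then negative definite, a contradiction.

Hence $S$ is an open subset of the normalisation $D$ of a compact invariant surface. Let $\Gamma\ne\Gamma'$ be resonant curves on $D$ which meet $Z_S$. By \eqref{e_lattice} it suffices to show that $\Lambda_\Gamma=\Lambda_{\Gamma'}$.

\medskip
\emph{Case 1: $\nu^*K_\F\not\equiv0$ on $D$.} By the Hodge index theorem, $Z_S$ is negative semidefinite. So it is the support of an effective nef divisor $M$ with $M^2=0$, and $\nu^*K_\F$ is numerically a positive multiple of $M$. Thus $K_\F$ is positive on $\Gamma$ and $\Gamma'$, and Lemma \ref{l_ruling} gives
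$$\Lambda_\Gamma=\Z+\Z c_\Gamma=\Z+\Z c_{\Gamma'}=\Lambda_{\Gamma'} .$$

From now on $K_D+\Theta\equiv0$. Let $\mathcal C$ be the connected component of the union of the special curves on $D$ which contains $\Gamma$.

\medskip
\emph{Case 2: $\Gamma'\not\subseteq\mathcal C$.} The non-klt locus of $(D,\Theta)$ is disconnected. A projective pair with numerically trivial log canonical divisor and disconnected non-klt locus is log canonical and has exactly two non-klt centres, which are disjoint \cite[Theorem 1.2]{Bir24}. Applying this on the minimal resolution, we find that $(D,\Theta)$ is plt with $\lfloor\Theta\rfloor=\Gamma+\Gamma'$. In particular $\Lambda_\Gamma=\Z+\Z c_\Gamma$, and likewise for $\Gamma'$. Moreover $D$ has rational singularities, so it is projective.

Run a $(K_D+\Theta_0)$-MMP. Each contracted curve meets $\Gamma+\Gamma'$ positively. Hence neither $\Gamma$ nor $\Gamma'$ is contracted, and by the connectedness lemma they remain disjoint. The program therefore ends with a Mori fibre space over a curve. One of $\Gamma,\Gamma'$ is horizontal, and so is the other because they are disjoint. Apply Lemma \ref{l_ruling} to the pullback of a fibre.

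\medskip
In the remaining cases $\Gamma'\subseteq\mathcal C$. By Lemma \ref{l_crossing}, special curves cross only over corners, where $D$ is smooth and exactly two of them meet transversally. If $\Gamma_0\subseteq\mathcal C$ has $z_{\Gamma_0}=1$ and normalisation $\Gamma_0^\nu$, then
\begin{equation}\label{e_adj}
0=(K_D+\Theta)\cdot\Gamma_0=\deg K_{\Gamma_0^\nu}+\deg\Diff_{\Gamma_0}(\Theta-\Gamma_0).
\end{equation}
The different is effective, and each crossing with a special curve $\Gamma_1$ contributes $z_{\Gamma_1}$ to it.

\medskip
\emph{Case 3: $\mathcal C$ contains a weak curve.} By \eqref{e_adj}, a curve with $z=1$ which crosses a weak curve has no other crossing. Since $\mathcal C$ is connected, every component of $\mathcal C$ with $z=1$ is of this kind. Thus $\Lambda_\Gamma=\Z+\Z c_\Gamma$, and likewise for $\Gamma'$. By Lemma \ref{l_weak}, the divisor $Q$ is nef and $Q^2=0$. It meets $\Gamma$ and $\Gamma'$, so Lemma \ref{l_ruling} applies.

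\medskip
\emph{Case 4: $\mathcal C$ contains no weak curve.} By \eqref{e_adj}, each component of $\mathcal C$ has at most two crossings, so $\mathcal C$ is a chain or a cycle. To a crossing of $\Gamma_0$ and $\Gamma_1$ attach the group $\Z+\Z c_{\Gamma_0}+\Z c_{\Gamma_1}$. Suppose that $\Gamma_0$ has two crossings, with $\Gamma_1$ and $\Gamma_2$. Then nothing else contributes to the different in \eqref{e_adj}, so $\Gamma_0$ lies in the smooth locus of $D$ and misses $\Theta_0$. By Lemma \ref{l_index}(iii),
$$c_{\Gamma_0}\Gamma_0^2+c_{\Gamma_1}+c_{\Gamma_2}\in\Z,\qquad\text{where }\Gamma_0^2\in\Z .$$
So the two crossings on $\Gamma_0$ have the same group. Therefore all crossings of $\mathcal C$ have the same group, and it equals both $\Lambda_\Gamma$ and $\Lambda_{\Gamma'}$.
\end{proof}

Weights have been defined only along resonant curves. The next lemma shows that the other nondegenerate curves play no role.

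\begin{lemma}\label{l_locus}
Let $\varphi\colon X\dashrightarrow Y$ be a small modification to a $\Q$-factorial klt projective variety such that $K_{\F_Y}$ is nef. Assume that $\varphi$ is an isomorphism at the generic point of every lc centre of $\F$. Let $Z\subseteq\tX$ be the preimage of the locus where $\varphi$ is not an isomorphism.
\begin{enumerate}
\item[(i)] The set $Z$ is a union of $K_\F$-trivial tangent curves, and it contains no lc centre.
\item[(ii)] Let $\nu\colon S\to\tX$ be the normalisation of an invariant surface, and let $C\subseteq\nu^{-1}(Z)$ be an irreducible compact curve. Then every nondegenerate special curve which meets $C$ is resonant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\colon V\to X$ and $q\colon V\to Y$ be the projections from the normalised graph of $\varphi$. We have $p^*K_\F=q^*K_{\F_Y}$, so $A_\F=A_{\F_Y}$. Since $X$ and $Y$ are $\Q$-factorial and $\varphi$ is small, $p$ and $q$ have the same exceptional locus, and it is a divisor. Each of its components $E$ is finite over $X\times Y$, so it maps onto a product of curves $C_X\times C_Y$. Neither curve contains an lc centre. The fibres of $q|_E$ dominate $C_X$, hence $K_\F\cdot C_X=0$.

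Let $e\in E$ be a general point. By Lemma \ref{l_basic}(ii) there are first integrals $u$ near $p(e)$ and $u'$ near $q(e)$, vanishing at these points; here $u=w^k$, where $k$ is the degree of the smooth cover. Near $e$ the foliation $\F_V$ is regular, and $p^*u$ and $q^*u'$ are nonconstant functions of a submersive first integral $t$. So $t$ is constant on the fibres of both $p|_E$ and $q|_E$, and hence on $E$. Thus $E$ is invariant and $C_X$ is tangent. As $Z$ consists of the strict transforms of the curves $C_X$ and of some $\mu$-exceptional curves, this proves (i).

Let $\Gamma$ be a nondegenerate curve meeting $C$. If $\nu(C)$ is $\mu$-exceptional, then $C^2<0$. By Lemmas \ref{l_connected} and \ref{l_index}(iii) we get $(1+c_\Gamma)\Gamma\cdot C=\nu^*N_\F\cdot C\in\Q$, so $\Gamma$ is resonant.

Otherwise $C$ maps birationally onto some $C_X$. Let $B$ be the component of a fibre of $q|_E$ which passes through $e$. The function $q^*u'$ is defined in a neighbourhood of the whole of $B$. At every point of a Zariski open subset $B^0\subseteq B$, we can choose $t$ so that $q^*u'=t^a$, where $a=\ord_Eq^*u'$. This fixes $t$ up to an $a$-th root of unity. Write $p^*u=\beta t^b+\cdots$ with $\beta\neq0$. The condition $\beta^a=1$ does not depend on the choice of $t$, and it singles out finitely many of the flat sections $(dw)^{-r}$ of Lemma \ref{l_index}(iv). So the pullback of the connection to $B^0$ has finite monodromy. Since $B$ dominates $C_X$, the monodromy on a Zariski open subset of $C$ is finite as well. Lemmas \ref{l_crossing} and \ref{l_index}(iv) now show that $c_\Gamma\in\Q$.
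\end{proof}

\begin{theorem}\label{t_estimate}
There is $\varepsilon>0$, depending only on $X$ and $\F$, such that $A_Y\ge\varepsilon A_X$ for every $\varphi\colon X\dashrightarrow Y$ as in Lemma \ref{l_locus}.
\end{theorem}

\begin{proof}
Let $m_0\ge1$ bound all the weights, and let $c_0\ge1$ bound the absolute values of all Camacho--Sad indices on $X$. Set $\varepsilon=1/(m_0c_0)$.

Let $Z$ be as in Lemma \ref{l_locus}. By Lemma \ref{l_extension}, there is a reduced invariant divisor $T\supseteq Z$ in a neighbourhood $U$ of $Z$. After shrinking $U$ and discarding components of $T$, we may assume that each connected component $S$ of the normalisation of $T$ meets the preimage of $Z$ in a connected compact curve $Z_S$. We also assume that $U$ misses the $\mu$-exceptional curves not contained in $Z$. Let $T_S$ be the image of $S$. By Lemma \ref{l_weights}, the resonant curves meeting $Z_S$ have a common weight $m_S$; if there are none, set $m_S=1$. Define
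$$\Phi=\sum m_ST_S\qquad\text{and}\qquad\Delta=T-\varepsilon\Phi .$$
Then $0\le\Delta\le(1-\varepsilon)T$, so Lemma \ref{l_lc} gives
\begin{equation}\label{e_klt}
A_{U,\Delta}\ge\varepsilon A_X+(1-\varepsilon)A_{U,T}\ge\varepsilon A_X .
\end{equation}

We claim that $K_U+\Delta$ is nonpositive on every component of $Z$. Such a component is the image of a curve $C$ in some $Z_S$. For a special curve $\Gamma\subseteq S$, set $m'_\Gamma=m_{S'}$ if the other branch belongs to $T_{S'}$, where $S'=S$ is allowed, and set $m'_\Gamma=0$ if it does not belong to $T$. We have
$$K_U+\Delta=K_\F-(N_\F-T)-\varepsilon\Phi .$$
Apply Lemma \ref{l_index}(i) to the divisors $T$, $T_S$ and $T_S+T_{S'}$ for $S'\neq S$, and use Lemma \ref{l_index}(iii). This gives
$$-\nu^*(K_U+\Delta)\cdot C=\sum\big(z_\Gamma-\delta_\Gamma+\varepsilon(m_Sc_\Gamma+m'_\Gamma)\big)\,\Gamma\cdot C .$$
Since $C$ is not special, $\Gamma\cdot C\ge0$. It is enough to check that the coefficient of each $\Gamma$ meeting $C$ has nonnegative real part.

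If $z_\Gamma-\delta_\Gamma\ge1$, this follows from the choice of $\varepsilon$. Otherwise $z_\Gamma=\delta_\Gamma=1$. If $\Gamma$ is strong, then $c_\Gamma=0$ and we are done. If $\Gamma$ is nondegenerate, then it is resonant by Lemma \ref{l_locus}(ii), so $m_S=m(\Gamma)$. The curve $\Gamma'\subseteq S'$ corresponding to the other branch maps onto $\nu(\Gamma)$, which meets $Z$. Hence $\Gamma'$ meets $Z_{S'}$ and $m'_\Gamma=m(\Gamma')$. The coefficient then vanishes by \eqref{e_balance}. This proves the claim.

Let $p\colon W\to\tX$ and $q\colon W\to Y$ be a common projective resolution, and let $Z_Y\subseteq Y$ be the locus where $\varphi^{-1}$ is not an isomorphism. Since $q^{-1}(Z_Y)=p^{-1}(Z)$, the divisor
$$G=p^*(K_U+\Delta)-q^*K_Y$$
is defined over a neighbourhood of $Z_Y$. By the claim $-G$ is $q$-nef, and $q_*G$ is the strict transform of $\Delta$, which is effective. The Negativity lemma gives $G\ge0$. So for valuations centred in $Z$ we have $A_Y\ge A_{U,\Delta}\ge\varepsilon A_X$ by \eqref{e_klt}. For all other valuations $A_Y=A_X$.
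\end{proof}

It remains to deduce the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{t_main}]
By Theorem \ref{t_CS}(iii) and the remark after it, there is a strict minimal model $X'$ on which the foliation is F-dlt. Let $Y$ be any strict minimal model. Then $X'\dashrightarrow Y$ is small and $A_{\F_{X'}}=A_{\F_Y}$. So a valuation which defines an lc centre on $X'$ also defines one on $Y$. By strictness, both models are isomorphic to $X$ at the generic point of its centre. Hence $X'\dashrightarrow Y$ is an isomorphism at the generic point of every lc centre. Theorem \ref{t_estimate} gives $A_Y\ge\varepsilon A_{X'}$ with $\varepsilon$ independent of $Y$, and we conclude by Theorem \ref{t_criterion} with $L=K_{\F_{X'}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_adjoint}]
Let $D=tK_\F+(1-t)K_X$, and let $Y$ be a minimal model of $D$. By Lemma \ref{l_basic}(i), and since $X\dashrightarrow Y$ is $D$-negative,
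$$A_Y\ge tA_{\F_Y}+(1-t)A_Y\ge tA_\F+(1-t)A_X\ge(1-t)A_X .$$
Fix one minimal model $X'$, if there is any, and a common log resolution $W$ of $X$ and $X'$. As both varieties are klt, each of $A_X$ and $A_{X'}$ lies between two positive multiples of $A_W$. Thus $A_Y\ge\varepsilon A_{X'}$ for some $\varepsilon>0$ independent of $Y$, and Theorem \ref{t_criterion} applies with $L=D_{X'}$.
\end{proof}

\end{document}
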